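\documentclass[a4paper]{amsart}

\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Unique continuation and Euler's formula]{Eigenfunctions on
nonpositively curved tessellations: Unique continuation from Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Klassert, Lenz, Peyerimhoff and Stollmann proved that elliptic operators on
plane tessellations of nonpositive curvature have no compactly supported
eigenfunctions. We derive this theorem from a single application of Euler's
formula. The count shows that, for every finite nonempty set of vertices, some
vertex outside the set has exactly one neighbour in it.
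\end{abstract}

\maketitle

\section{Introduction}

Unique continuation theorems going back to Aronszajn \cite{Aro} prevent an
eigenfunction of a second order elliptic operator on a connected manifold from
vanishing on a nonempty open set. Graphs behave differently: already the
Laplacian of the Kagome lattice has eigenfunctions of finite support. Such
eigenfunctions are responsible for jumps of the integrated density of states
\cite{DLMSY,KLS}, so one would like geometric conditions which exclude them.

\smallskip

The lattice $\mathbb Z^d$ was treated by Delyon/Souillard \cite{DS}. For plane
tessellations, Klassert, Lenz, Peyerimhoff and Stollmann found such a condition
in terms of the corner curvature of Baues/Peyerimhoff \cite{BP1}. The main
theorem of their paper \cite{KLPS} is the following.

\smallskip

\textbf{Result 1} \textit{On a nonpositively curved plane tessellation, every
eigenfunction of an elliptic operator has infinite support.}

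\smallskip

Their proof moves inwards through distance balls of faces. It relies on the
theory of \cite{BP1,BP2}, namely admissibility of balls and absence of a cut
locus, and on a further induction which excludes an alternating pattern on the
boundary of a ball.

Keller \cite{Kel} extended the theorem to general planar graphs. He works with
spheres of vertices and carries the geometry of \cite{BP2} over to his setting.
Keller, Peyerimhoff and Pogorzelski \cite{KPP} gave a version for polygonal
complexes. Bonnefont, Gol\'enia and Keller \cite{BGK} treated graphs whose
degree is large outside a finite set. They are independent of \cite{BP1,BP2},
and obtain the structure of spheres by applying the Gauss--Bonnet formula to
surfaces glued from copies of subgraphs. All these arguments first describe
the distance spheres and then pass from one sphere to the next.

More recently, Nachmias \cite{Nac} excluded even square summable
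eigenfunctions, in the special case of the adjacency operator of a regular
hyperbolic tiling.

\smallskip

The purpose of this note is to prove Result 1 without distance spheres and
without induction. We apply Euler's formula once, to the region enclosed by the
edges which meet the support, and obtain:

\smallskip

\textbf{Result 2} \textit{For every finite nonempty set $S$ of vertices of a
nonpositively curved plane tessellation, some vertex outside $S$ has exactly
one neighbour in $S$.}

\smallskip

Result 1 follows by evaluating the eigenvalue equation at this vertex. That
step is well known. It occurs in \cite{KLPS} and is the basis of zero forcing
\cite{AIM}; in the terminology of \cite{BFH}, Result 2 says that there is no
finite fort. Redistributing the terms of Euler's formula is also a classical
technique, familiar from Lebesgue \cite{Leb}, from the discharging method and
from Lyndon's curvature formula \cite{Lyn}. Collecting the terms on edges gives
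the edge characteristic used by Woess \cite{Woe}. What we add is the choice of
the region and a rule for the vertices on its rim. We use no result of
\cite{BP1,BP2,KLPS}.

\section{Notation and results}

We recall the setting of \cite{KLPS} and state the two results precisely.

\medskip

Let $\G=(\V,\E,\F)$ be a graph embedded in $\R^2$, with vertices $\V$, edges
$\E$ and faces $\F$. Edges contain their endpoints. Faces are the connected
components of the complement of the graph. Each point of $\R^2$ is required to
have a neighbourhood meeting only finitely many faces. We write $|v|$ for the
degree of a vertex $v$, and $v\sim w$ if $v$ and $w$ are joined by an edge.

\begin{definition}\label{tess}
We call $\G$ a {\em plane tessellation} if all degrees are finite and
\begin{enumerate}
\item[i)] the closure of each face $f$ is a closed disc bounded by a cycle of
finitely many edges, the {\em sides} of $f$;
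\item[ii)] each edge is a side of exactly two faces;
\item[iii)] the closures of two different faces, if they meet, have just one
vertex or just one side in common.
\end{enumerate}
\end{definition}

In particular, a compact set meets only finitely many vertices, edges and
faces. The number of sides of $f$ is denoted by $E_{\partial f}$.

\begin{definition}
A plane tessellation has {\em nonpositive curvature} if
\begin{equation}\label{curv}
\frac1{|v|}+\frac1{E_{\partial f}}\le\frac12
\end{equation}
for every face $f$ and every vertex $v$ on the boundary of $f$.
\end{definition}

This forces $|v|\ge3$ and $E_{\partial f}\ge3$, so there are no loops.

An {\em elliptic operator} acts on functions $u:\V\to\mathbb C$ by
\[
Lu(w)=a(w,w)u(w)+\sum_{v\sim w}a(w,v)u(v),
\qquad\text{where $a(w,v)\ne0$ for all $v\sim w$.}
\]
The coefficients may be complex and need not be symmetric. An
{\em eigenfunction} is a function $u\not\equiv0$ with $Lu=\lambda u$ for some
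$\lambda\in\mathbb C$.

\begin{theorem}[Klassert, Lenz, Peyerimhoff, Stollmann]\label{main}
An elliptic operator on a plane tessellation of nonpositive curvature has no
eigenfunction of finite support.
\end{theorem}

We deduce it from a statement about the graph alone.

\begin{theorem}\label{comb}
Let $\G$ be a plane tessellation of nonpositive curvature and let $S\subset\V$
be finite and nonempty. Then some vertex $w\notin S$ is joined to $S$ by
exactly one edge.
\end{theorem}

The only result we quote is Euler's formula: a finite plane graph with $n$
vertices, $m$ edges, $r$ bounded faces and $k$ connected components satisfies
$n-m+r=k$.

\section{Geometry of the enclosed region}

In this section we attach a finite plane graph to a finite set of vertices.
Curvature plays no role yet.

\medskip

Let $\G$ be a plane tessellation and let $S\subset\V$ be finite and nonempty.
Let $H\subset\R^2$ be the union of all edges with at least one endpoint in $S$,
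and let $\Omega$ be the unbounded component of $\R^2\setminus H$. The set
$\Omega$ is open, its complement is compact and its boundary lies in $H$.

Each vertex, each face and the interior of each edge is connected, and is either
contained in $H$ or disjoint from $H$. Hence it is either contained in $\Omega$
or disjoint from $\Omega$. We call a vertex, edge or face {\em inner} if it is
disjoint from $\Omega$, and {\em outer} otherwise. The inner ones form finite
sets $\V'$, $\E'$ and $\F'$. Since $\Omega$ is open, the interior of an outer
edge lies in $\Omega$, and the sides of an inner face are inner.

A {\em rim vertex} is an inner vertex which is an endpoint of an outer edge.
All edges at a vertex of $S$ lie in $H$ and are therefore inner. Thus {\em no
vertex of $S$ is a rim vertex}.

\begin{lemma}\label{region}
\begin{itemize}
\item[(a)] $|\V'|+|\F'|>|\E'|$.
\item[(b)] Each rim vertex $w$ is joined to $S$ by edges $e_+(w)$ and $e_-(w)$,
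each of which is a side of an outer face. These two edges are different unless
only one edge joins $w$ to $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The complement of the nonempty finite plane graph $(\V',\E')$ is the
disjoint union of $\Omega$ and the inner faces. These sets are open and
connected. So the bounded faces of $(\V',\E')$ are exactly the elements of
$\F'$, and Euler's formula applies.

\smallskip

(b) Let $e$ be an outer edge at $w$. Its interior lies in $\Omega$ and $w$ does
not, so $w\in\partial\Omega\subset H$. Hence some edge of $H$ ends in $w$. As
$w\notin S$, the edges of $H$ at $w$ are those joining $w$ to $S$.

Starting from $e$, turn around $w$ until an edge of $H$ is reached for the first
time. Call this edge $e_+(w)$ for the anticlockwise turn and $e_-(w)$ for the
clockwise turn. The two coincide only if $H$ has just one edge at $w$. Each
turn starts in $\Omega$ and does not cross $H$, so all faces passed on the way
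are outer. The edge $e_\pm(w)$ is a side of the last of them.
\end{proof}

\section{Proof of Theorems \ref{comb} and \ref{main}}\label{proofs}

The idea is to give one unit of charge to every inner vertex and every inner
face, and to move it to the inner edges so that none of them receives more than
one unit.

\begin{proof}[Proof of Theorem \ref{comb}]
Suppose that no vertex outside $S$ is joined to $S$ by exactly one edge. Then
$e_+(w)\ne e_-(w)$ for every rim vertex $w$, by Lemma \ref{region} (b). We move
the charge as follows.
\begin{enumerate}
\item[i)] An inner face $f$ gives $1/E_{\partial f}$ to each of its sides.
\item[ii)] An inner vertex $v$ which is not a rim vertex gives $1/|v|$ to each
of its edges.
\item[iii)] A rim vertex $w$ gives $1/2$ to $e_+(w)$ and $1/2$ to $e_-(w)$.
\end{enumerate}
Every inner vertex and face gives away exactly one unit, and only inner edges
receive anything. Consider an inner edge $e$ with endpoints $v,w$ and adjacent
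faces $f,g$, and let $c(e)$ be the charge it receives.

\smallskip

\textit{Case 1: $e$ receives nothing by rule iii).}

Using \eqref{curv} twice, we get
\[
c(e)\le\Big(\frac1{|v|}+\frac1{E_{\partial f}}\Big)
+\Big(\frac1{|w|}+\frac1{E_{\partial g}}\Big)\le1.
\]

\textit{Case 2: $e$ receives charge by rule iii), say from $w$.}

By Lemma \ref{region} (b), $v$ lies in $S$ and hence follows rule ii). Moreover,
one of the two faces, say $g$, is outer and gives nothing. So \eqref{curv}
yields
\[
c(e)\le\Big(\frac1{|v|}+\frac1{E_{\partial f}}\Big)+\frac12\le1.
\]

Summing over the inner edges gives
$|\V'|+|\F'|=\sum_{e\in\E'}c(e)\le|\E'|$, which contradicts
Lemma \ref{region} (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Lu=\lambda u$ and that $S=\{v\in\V : u(v)\ne0\}$ is finite and
nonempty. By Theorem \ref{comb}, some $w\notin S$ has exactly one neighbour $v$
in $S$. Then
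\[
0=\lambda u(w)=Lu(w)=a(w,v)u(v)\ne0,
\]
a contradiction.
\end{proof}

\section{Further Remarks}

We close with three observations on the count. None of them is needed for the
proofs above.

\begin{itemize}
\item \textit{There are at least three vertices as in Theorem \ref{comb}.}
Let $U$ be the set of these vertices, and let $s(w)$ be the neighbour in $S$ of
$w\in U$. Apply rules i)--iii) without assuming $U=\emptyset$. A rim vertex
$w\in U$ now gives both halves to the same edge. This edge is reached from both
sides in the proof of Lemma \ref{region} (b), so both its faces are outer and
it receives $1+1/|s(w)|$. Every other inner edge receives at most $1$, as before.
Hence
\[
1\le|\V'|+|\F'|-|\E'|\le\sum_{w\in U}\frac1{|s(w)|}\le\frac{|U|}{3}.
\]
Thus, if $u\not\equiv0$ has finite support, then $Lu$ is nonzero at three or
more vertices outside that support. A single vertex of the hexagonal tiling
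shows that the number three is optimal.

\smallskip

\item \textit{The graph need not be a tessellation.}
Let $\G$ be an infinite connected simple plane graph such that compact sets
meet only finitely many edges. In $E_{\partial f}$ and in rule i), count an edge
twice if $f$ lies on both sides of it, and put $1/E_{\partial f}=0$ for
unbounded faces. Inner faces are bounded, and we never used that $f\ne g$ or
that condition iii) of Definition \ref{tess} holds. So under \eqref{curv} the
proofs apply as they stand. This recovers Keller's extension \cite{Kel} of
Theorem \ref{main}.

\smallskip

\item \textit{The condition on individual corners is needed in Case 2.}
Case 1 only requires
$1/|v|+1/|w|+1/E_{\partial f}+1/E_{\partial g}\le1$, and this holds with
equality on every edge of the Kagome lattice. Nevertheless, the values $\pm1$
placed alternately around one hexagon give an eigenfunction of its adjacency
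operator. If $S$ is the vertex set of this hexagon, each of the twelve edges in
Case 2 receives $\frac14+\frac13+\frac12=\frac{13}{12}$. Their total excess is
exactly the $1$ in Euler's formula.
\end{itemize}

\end{document}
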